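# A SHARP BOUND ON THE NUMBER OF NONOVERLAPPING RANDOMIZATION STAGES IN REGULAR AND NONREGULAR DESIGNS

Claude

*Autonomous unpublished manuscript*

The stages of a multistage experiment have orthogonal batch contrasts exactly when they form an orthogonal array of strength two. This paper bounds the number of such stages without assuming any algebraic structure. We prove that, for each fixed $\lambda$ and all sufficiently large $s$, an orthogonal array of strength two with $\lambda s^2$ runs and $s$ levels has at most $\lambda s+1$ columns. The Bose–Bush bound of 1952 gives only $\lambda s+\lceil\lambda/2\rceil$. The new bound is attained whenever a corresponding generalized Hadamard matrix exists, and it has sharp versions for $\lambda s^k$ runs and for stages of different sizes. In particular, for fixed $q$ and $r$ and large $t$, no design in $q^{kt+r}$ runs, regular or not, has more stages with $q^t$ batches than the classical partial spread construction. These results follow from a gap theorem for the residual degrees of freedom.

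**1. Introduction.** In strip-plot and split-lot experiments, the units are regrouped into batches at each stage of a process [see, e.g., Miller (1997), Mee and Bates (1998) and Bingham et al. (2008)]. Every stage contributes its own error term. It is therefore desirable that the batch contrasts of different stages be orthogonal, and a basic question is how many such stages a given number of runs can support.

Ranjan, Bingham and Dean (2009) studied this question for regular $q^p$ designs. They represented each stage by a *randomization defining contrast subspace* (RDCSS) of $PG(p-1,q)$, so that orthogonal stages of equal size form a partial spread. Suppose that each stage has $q^t$ batches and $p=kt+r$, with $k\ge2$ and $0\le r<t$. A construction of Beutelspacher (1975) gives

$$
\frac{q^p-q^{t+r}}{q^t-1}+1 \tag{1}
$$

stages. El-Zanati et al. (2010) showed that (1) can be exceeded when $q=2$, $t=3$ and $r=2$. On the other hand, Năstase and Sissokho (2017) proved that it is the maximum for regular designs when $t>(q^r-1)/(q-1)$. Further bounds are given by Kurz (2017) and Honold, Kiermaier and Kurz (2018). The proofs pass repeatedly to hyperplanes of the effect space, and so apply only to regular designs.

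An experimenter is free to use nonregular batches, and the question then becomes that of the maximum number of columns in an orthogonal array of strength two [see Hedayat, Sloane and Stufken (1999)]. The standard general bound is that of Bose and Bush (1952). For $\lambda s^2$ runs and $s$ levels, with $s$ large, it allows $\lambda s+\lceil\lambda/2\rceil$ columns, whereas the classical constructions give $\lambda s+1$. Improvements are known for particular parameters and for mixed arrays [e.g., Mukerjee and Wu (1995)], but to our knowledge this gap has not been closed for general $\lambda$.

We close it here for every fixed $\lambda$ and all large $s$. The main result concerns the number $h$ of degrees of freedom that the stages leave unused. If the number of batches at every stage is a multiple of $s$, and $h/s$ is small relative to $s$, then

$$
j(s-1)\le h\le js\qquad\text{for some integer } j\ge 0 .
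$$

No assumption is made on the run size, and $s$ need not be a prime power. It follows that $\lambda s^k$ runs support at most $\lambda(s+s^2+\cdots+s^{k-1})+1$ stages with $s$ batches each. This is the exact maximum when $\lambda$ and $s$ are powers of the same prime, and also when $\lambda$ is the order of a Hadamard matrix and $s$ is a large odd prime power. In particular, (1) is optimal among all designs when $t$ is large. The result is asymptotic, and the lower bound that we require on $s$ is doubly exponential in $\lambda^2$. For $\lambda=3$, a separate argument works for all $s\ge5$.

Section 2 defines nonoverlapping stages for arbitrary designs, and Section 3 encodes the unused degrees of freedom in an integer matrix. The bounds are proved in Section 4, and matching constructions are given in Section 5. Fractional factorial designs and arrays of higher strength are treated in Section 6, and Section 7 lists some open questions.

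**2. Nonoverlapping stages of randomization.** Suppose that $n$ units pass through $m\ge1$ stages. At stage $i$, they are partitioned into $s_i\ge2$ batches of size $n/s_i$. Let $N_i$ be the $n\times s_i$ incidence matrix of units and batches. Throughout, $I$ is the identity matrix, $J$ is the $n\times n$ matrix of ones, $\mathbf 1$ is a vector of ones and $K(x,y)$ is the $(x,y)$ entry of a matrix $K$.

DEFINITION 1. The stages are *nonoverlapping* if, for all $i\ne j$, each batch of stage $i$ has exactly $n/(s_is_j)$ units in common with each batch of stage $j$.

Equivalently, the $n\times m$ array of batch labels is an orthogonal array of strength two with $s_1,\ldots,s_m$ levels. We write $f(n,s)$ for the largest number of nonoverlapping stages on $n$ units when every stage has $s$ batches.

DEFINITION 2. A design is *regular* if the units are the vectors of $GF(q)^p$ and the batches of stage $i$ are the joint level sets of a $t_i$-dimensional vector space $S_i$ of linear forms.

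In a regular design, $s_i=q^{t_i}$, and the points of $S_i$ form the RDCSS of stage $i$. The stages are nonoverlapping exactly when $S_i\cap S_j=\{0\}$ for all $i\neq j$. Definition 1 thus extends the requirement of disjoint RDCSSs [see also Rains, Sloane and Stufken (2002)].

EXAMPLE 1. Take $n=256$ and $s=8$, so that $n=\lambda s^2$ with $\lambda=4$. Formula (1) gives $\lambda s+1=33$ stages, while the regular design of El-Zanati et al. (2010) has 34. The inequality $f(\lambda s^2,s)\le\lambda s+1$ therefore needs some lower bound on $s$.

**3. The residual stratum.** This section expresses the absence of overlap as a set of identities for a single matrix.

3.1. *Model.* With independent unit and batch errors, the responses have covariance matrix $\sigma^2I+\sum_i\sigma_i^2N_iN_i'$. The orthogonal projection onto the contrasts between the batches of stage $i$ is

$$
P_i=\frac{s_i}{n}N_iN_i'-\frac1nJ .
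$$

Since $N_i'N_j$ has constant row sums and constant column sums, $P_iP_j=0$ holds if and only if all its entries are equal. Definition 1 says precisely that this happens for all $i\ne j$. In that case, a normalized batch contrast of stage $i$ has variance $\sigma^2+(n/s_i)\sigma_i^2$, which involves no other stage. The remaining contrasts form the *residual stratum*, whose projection matrix and dimension are

$$
P=I-\frac1nJ-\sum_{i=1}^mP_i,\qquad h=n-1-\sum_{i=1}^m(s_i-1). \tag{2}
$$

The inequality $h\ge0$ is the bound of Rao (1947).

3.2. *An integer matrix.* From now on, the stages are nonoverlapping and $s\ge2$ is an integer dividing every $s_i$. Write

$$
h=as+c\quad(0\le c<s),\qquad \nu=\frac ns,\qquad \eta=\frac{c(c+1)}s,
$$

where $a$ and $c$ are integers, and define

$$
M=\nu P-\frac csJ .
$$

LEMMA 1. *The matrix $M$ is symmetric with integer entries, and it has the following properties:*

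(a) $M(x,x)=a$ *and* $-a-2c/s\le M(x,y)\le a$ *for all* $x,y$;

(b) $M\mathbf 1=-c\nu\mathbf 1$;

(c) $M^2=\nu M+\nu\eta J$;

(d) $\sum_x|M(x,y)|\le\nu(a+\eta)$ *for all* $y$.

PROOF. By (2),

$$
\nu P=\nu I-\sum_{i=1}^m\frac{s_i}sN_iN_i'+\frac{m-1}sJ .
$$

Also, $h=n-\sum_is_i+m-1$, so $c\equiv m-1\pmod s$. Hence $M$ has integer entries.

Every diagonal entry of $\nu P$ equals $h/s=a+c/s$. Since $\nu P$ is nonnegative definite, none of its entries exceeds this in absolute value, which proves (a). Part (b) follows from $P\mathbf 1=0$. Using $P^2=P$ and $PJ=0$,

$$
M^2=\nu^2P+\frac{c^2n}{s^2}J=\nu M+\nu\,\frac{c+c^2}{s}J,
$$

which is (c). Finally, integrality gives $\sum_x|M(x,y)|\le\sum_xM(x,y)^2=M^2(y,y)=\nu(a+\eta)$. □

The off-diagonal entries of $M$ record coincidences between pairs of units, as in Bose and Bush (1952) and Mukerjee and Wu (1995). For regular designs, the integrality of $M$ corresponds to the divisibility of the set of uncovered points [Honold, Kiermaier and Kurz (2018)].

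**4. Bounds on the number of stages.** Section 4.1 recalls the earlier bounds. The gap theorem is proved in Section 4.2, and Section 4.3 gives a supplement for small $s$.

4.1. *Earlier bounds.* When every stage has $s$ batches, the *deficiency* of the design is $\lfloor(n-1)/(s-1)\rfloor-m$.

THEOREM 1 [Bose and Bush (1952)]. *Let $n=\lambda s^2$, and let $b$ be the remainder of $n-1$ on division by $s-1$. If $b>0$, then the deficiency is at least $\lfloor\theta\rfloor+1$, where*

$$
2\theta=\sqrt{1+4s(s-1-b)}-(2s-2b-1).
$$

Since $\theta<b/2$, this never forces a deficiency larger than $\lceil b/2\rceil$. Drake and Freeman (1979) applied the bound to partial spreads. The form that we need follows at once from Lemma 1. Parts (b) and (d) give $c\le a+\eta$, that is,

$$
c(s-1-c)\le as. \tag{3}
$$

For regular designs, $b=q^r-1$, and the design counted in (1) has deficiency $b$.

THEOREM 2 [Năstase and Sissokho (2017)]. *Let $p=kt+r$ with $k\ge 2$ and $0\le r<t$. If $t>(q^r-1)/(q-1)$, then the largest number of nonoverlapping stages with $q^t$ batches in a regular $q^p$ design is given by (1).*

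We will show that the deficiency is at least $b$ for every design, once $s$ is large relative to $b$.

4.2. *Gaps in the residual degrees of freedom.* Suppose that $a$ and $c$ are fixed and positive, and $s$ is large. By Lemma 1, $M$ is sparse, its entries have negative sum, and $M^2$ is entrywise close to $\nu M$. Summing $M^2$ over any sparse set of pairs that contains the support of $M$ then gives a negative result. We will choose this set so that, on the support of a typical column of $M$, it is nearly an equivalence relation. The same sum is then nearly a sum of squares, which is a contradiction.

The next lemma quantifies the last step. It combines the nonnegative definiteness of the Jaccard similarity [Gower (1971)], in the random ordering form of Broder (1997), with a count of intransitive triples similar to that of Ailon, Charikar and Newman (2008).

LEMMA 2. *Let $U$ be a finite set, and let $g$ be a vector of nonzero integers indexed by $U$. Put $w(u)=|g(u)|$, and $w(Z)=\sum_{u\in Z}w(u)$ for $Z\subseteq U$. Let $B$ be a symmetric $(0,1)$-matrix indexed by $U$ with ones on the diagonal, and put $B_x=\{u\in U:B(x,u)=1\}$. Then $g'Bg\ge-3R$, where*

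$$
R=\sum_{(x,z):\,B(x,z)=0}w(x)w(z)\,\frac{w(B_x\cap B_z)}{w(B_x)} .
$$

PROOF. Define $K(x,z)=w(B_x\cap B_z)/w(B_x\cup B_z)$. Give $w(u)$ tickets to each $u\in U$, and arrange all the tickets in uniformly random order. Let $\pi(x)$ be the first ticket held by a member of $B_x$. Then $\pi(x)=\pi(z)$ exactly when the first ticket held in $B_x\cup B_z$ is held in $B_x\cap B_z$, an event of probability $K(x,z)$. So $K$ is an average of matrices of equivalence relations, and is nonnegative definite. Therefore

$$
g'Bg\ge g'(B-K)g\ge-\sum_{x,z}w(x)w(z)\,|B(x,z)-K(x,z)| .
$$

The pairs with $B(x,z)=0$ contribute at most $R$ to the last sum. For a pair with $B(x,u)=1$, we have

$$
0\le1-K(x,u)\le\frac{w(B_u\setminus B_x)}{w(B_x)}+\frac{w(B_x\setminus B_u)}{w(B_u)} .
$$

By symmetry, these pairs contribute at most

$$
2\sum_x\frac{w(x)}{w(B_x)}\sum_{u\in B_x}w(u)\sum_{z\in B_u\setminus B_x}w(z)
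=2\sum_x\frac{w(x)}{w(B_x)}\sum_{z\notin B_x}w(z)\,w(B_x\cap B_z)=2R .
$$

Adding the two contributions completes the proof. □

For a positive integer $A$, put

$$
s_0(A)=2^{\,2^{13A^2}} .
$$

The following theorem is the main result of the paper.

THEOREM 3. *Let $A$ be a positive integer and let $s\ge s_0(A)$. Consider any design with nonoverlapping stages in which every $s_i$ is a multiple of $s$. If $h\le As$, then*

$$
j(s-1)\le h\le js
$$

*for some integer $j$ with $0\le j\le A$.*

PROOF. Suppose not. Then $a\le A-1$ and $as<h<(a+1)(s-1)$, so that $1\le c\le s-a-2$. Since $s_0$ is increasing, we may assume that $A=a+1$.

The numbers $c$ and $s-1-c$ have sum $s-1$, and the second is at least $a+1$. If also $c\ge a+1$, their product is at least $(a+1)(s-a-2)$. This exceeds $as$ because $s>(a+1)(a+2)$, contrary to (3). Hence $1\le c\le a$. In particular, $A\ge2$, $2c<s$ and $\eta\le1/2$. Lemma 1(a) and (d) now give, for all $x$ and $y$,

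$$
|M(x,y)|\le a,\qquad\sum_x|M(x,y)|\le A\nu. \tag{4}
$$

*Step 1: an increasing sequence of sparse matrices.* Put $\delta=1/(24A^4)$ and $L=12A^2$. Define $n\times n$ $(0,1)$-matrices $B^{(0)},B^{(1)},\ldots$ as follows. Let $B^{(0)}(x,z)=1$ if and only if $M(x,z)\ne0$. Let $B^{(i+1)}(x,z)=1$ if and only if

$$
B^{(i)}(x,z)=1\qquad\text{or}\qquad\sum_uB^{(i)}(x,u)B^{(i)}(u,z)>\delta\nu .
$$

These matrices are symmetric and increase entrywise with $i$. They have ones on the diagonal because $a\ge1$.

We claim that every row sum of $B^{(i)}$ is at most $D_i\nu$, where

$$
D_i=\frac\delta2\left(\frac{2A}\delta\right)^{2^i}.
$$

For $i=0$, this follows from (4). If it holds for $i$, then every row sum of the square of $B^{(i)}$ is at most $D_i^2\nu^2$. So a row of that square has at most $D_i^2\nu/\delta$ entries exceeding $\delta\nu$. The claim follows, since $D_i+D_i^2/\delta\le2D_i^2/\delta=D_{i+1}$.

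*Step 2: choice of the index.* For each unit $y$, let $g_y$ be column $y$ of $M$, let $w_y$ be the vector of absolute values of its entries, and let $U_y$ be its support. Put

$$
e_i=\sum_yw_y'B^{(i)}w_y .
$$

By (4), $0\le e_0\le e_1\le\cdots\le e_L\le nA^2\nu^2$. There is therefore an index $i<L$ such that

$$
e_{i+1}-e_i\le\frac{nA^2\nu^2}L=\frac{n\nu^2}{12}. \tag{5}
$$

Fix this index, write $B=B^{(i)}$ and $B^+=B^{(i+1)}$, and define

$$
Q=\sum_yg_y'Bg_y .
$$

*Step 3: a lower bound for $Q$.* Fix $y$, and apply Lemma 2 to the restrictions of $g_y$ and $B$ to $U_y$. Thus $B_x$ denotes $\{u\in U_y:B(x,u)=1\}$ in this step. Write $R_y$ for the resulting value of $R$.

Let $x\in U_y$. Since $M(x,y)$ is a nonzero integer and $\eta\le1/2$, Lemma 1(c) gives $|M^2(x,y)|\ge\nu/2$. On the other hand, $M(x,u)\ne0$ implies $B(x,u)=1$, so by (4),

$$
|M^2(x,y)|\le\sum_u|M(x,u)|\,|M(u,y)|\le a\,w_y(B_x).
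$$

Hence $w_y(B_x)\ge\nu/(2a)$.

If $B^+(x,z)=0$, then $B_x\cap B_z$ has at most $\delta\nu$ elements, each of weight at most $a$. For such a pair,

$$
\frac{w_y(B_x\cap B_z)}{w_y(B_x)}\le2a^2\delta .
$$

Every other pair that occurs in $R_y$ has $B^+(x,z)-B(x,z)=1$, and for these pairs the ratio is at most 1. Therefore

$$
R_y\le w_y'(B^+-B)w_y+2a^2\delta(A\nu)^2\le w_y'(B^+-B)w_y+\frac{\nu^2}{12}.
$$

Summing over $y$ and using (5) and Lemma 2, we obtain

$$
Q\ge-3\sum_yR_y\ge-\frac{n\nu^2}2. \tag{6}
$$

*Step 4: an upper bound for $Q$.* We have $\sum_yg_yg_y'=M^2$, and $B(x,z)=1$ wherever $M(x,z)\ne0$. By Lemma 1(b) and (c) and Step 1,

$$
\begin{aligned}
Q=\sum_{x,z}B(x,z)M^2(x,z)&=\nu\sum_{x,z}M(x,z)+\nu\eta\sum_{x,z}B(x,z)\\
&\le n\nu^2(-c+\eta D_i).
\end{aligned}\tag{7}
$$

Together, (6) and (7) give $\eta D_i\ge c-1/2\ge c/2$. Since $\eta=c(c+1)/s$ and $c+1\le A$, it follows that

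$$
s\le2AD_{L-1}=A\delta\,(48A^5)^{2^{L-1}}<(48A^5)^{2^{12A^2}} .
$$

For $A\ge2$, we have $48A^5\le2^{2^{A^2}}$. Hence $s<s_0(A)$, a contradiction. □

The gaps cannot be widened. A single stage with $s$ batches on $(j+1)s$ units has $h=js$. When $s$ is a prime power, deleting $j$ of the $s+1$ parallel classes of an affine plane of order $s$ gives $h=j(s-1)$.

Theorem 3 is similar in spirit to the finiteness theorem of Neumaier (1979) for strongly regular graphs. It also complements the embedding results of Bruck (1963) and Shrikhande and Singhi (1979), which concern the case in which $s-1$ divides $h$.

The next theorem converts the gaps into bounds on the number of stages.

THEOREM 4. *Consider any design with nonoverlapping stages in which every $s_i$ is a multiple of $s$. Let $b$ be the remainder of $h$ on division by $s-1$. If $b\ge1$ and $s\ge s_0(b)$, then $h\ge bs$. In particular:*

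(a) *If all stages have $s$ batches, then the deficiency is at least $b$.*

(b) *For all integers $\lambda\ge2$, $k\ge2$ and $s\ge s_0(\lambda-1)$,*

$$
f(\lambda s^k,s)\le\lambda(s+s^2+\cdots+s^{k-1})+1. \tag{8}
$$

PROOF. Suppose that $h<bs$. By Theorem 3 with $A=b$, we have $h=j(s-1)+\rho$ with $0\le\rho\le j\le b<s-1$. Then $\rho=b$, which forces $j=b$ and $h=bs$, a contradiction.

For (a), a design with deficiency $d$ has $h=d(s-1)+b$, so $h\ge bs$ means that $d\ge b$. For (b), we have $b=\lambda-1$. The inequality $h\ge bs$ reads $m(s-1)\le\lambda(s^k-s)+s-1$, which is (8). □

4.3. *A bound for small $s$.* The following inequality uses only a third moment, and holds without any restriction on $s$. It is stronger than (3) whenever $2c<s$.

THEOREM 5. *In the notation of Section 3.2, if $h>0$, then*

$$
a\ge c+1-\frac{c(c+3)}s .
$$

*Consequently, (8) holds for $\lambda=3$ and all $s\ge5$.*

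PROOF. Put $G=\nu P$, $\gamma=c/s$ and $\rho=a+\gamma>0$. Each entry $v$ of $M$ is an integer not exceeding $a$, so $v(v+1)(a-v)\ge0$. In terms of the corresponding entry $z=v+\gamma$ of $G$, this says that

$$
\{z^2+(1-2\gamma)z-\gamma(1-\gamma)\}(\rho-z)\ge0 .
$$

There are $n\nu s$ entries of $G$. Their sum is 0, and the sum of their squares is $\nu^2h=n\nu\rho$. The sum of their cubes is nonnegative, because the entrywise cube of $G$ is nonnegative definite by the Schur product theorem. Summing the last display over all entries gives

$$
n\nu\rho\,\{\rho-1+2\gamma-s\gamma(1-\gamma)\}\ge0,
$$

which is the stated inequality.

For $\lambda=3$, a violation of (8) would give $h=2$ or $h=s+1$, that is, $(a,c)=(0,2)$ or $(1,1)$. The inequality excludes both when $s\ge5$. □

**5. Construction of optimal designs.** We now show that the bounds are attained in infinite families. The constructions are classical, and are included so that the counts can be checked.

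5.1. *Stages of equal size.* Let $s$ be a prime power. A *generalized Hadamard matrix* of order $\lambda s$ over $GF(s)$ is a square matrix $H$ of that order in which the difference of any two distinct columns contains each element of $GF(s)$ exactly $\lambda$ times.

Such a matrix exists if $\lambda$ and $s$ are powers of the same prime. One takes $H(x,y)=\phi(xy)$ for $x,y\in GF(\lambda s)$, where $\phi$ is an additive map onto $GF(s)$ [Bose and Bush (1952)]. By a theorem of de Launey and Dawson (1994), if $\lambda$ is the order of a Hadamard matrix, then such a matrix also exists for every sufficiently large odd prime power $s$.

THEOREM 6. *Let $\lambda\ge2$. The equality*

$$
f(\lambda s^k,s)=\lambda(s+s^2+\cdots+s^{k-1})+1
$$

*holds for all $k\ge2$ in each of the following cases:*

(a) *$\lambda$ and $s$ are powers of the same prime, and $s\ge s_0(\lambda-1)$;*

(b) *$\lambda$ is the order of a Hadamard matrix, and $s$ is an odd prime power that is sufficiently large in terms of $\lambda$;*

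(c) *$\lambda=3$ and $s=3^t$ with $t\ge2$.*

PROOF. The upper bounds come from Theorems 4 and 5. In each case there is a generalized Hadamard matrix $H$ of order $\lambda s$ over $GF(s)$. Take as units the pairs $(i,z)$ with $1\le i\le\lambda s$ and $z\in GF(s)^{k-1}$. Choose one linear form $\ell$ from each class of proportional nonzero linear forms on $GF(s)^{k-1}$. For each such $\ell$ and each column $u$ of $H$, define a stage by the batch label

$$
H(i,u)+\ell(z).
$$

This gives $\lambda(s+\cdots+s^{k-1})$ stages. Add one more, with batch label $i \bmod s$.

Consider a uniformly random unit. Given $i$, each label of the first kind is uniform, so it is independent of the added label. Two labels with different forms $\ell$ are independent and uniform given $i$. For two labels with the same form, their difference $H(i,u)-H(i,u')$ is uniform and depends only on $i$, so they too are independent. The stages are therefore nonoverlapping. □

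Taking $\lambda=q^r$ and $s=q^t$ in (a) gives the counterpart of Theorem 2 for arbitrary designs.

COROLLARY 1. *Let $q$ be a prime power, and let $p=kt+r$ with $k\ge2$, $r\ge1$ and $t\ge2^{13q^{2r}}$. Then $f(q^p,q^t)$ is given by (1). Thus a regular design has the largest number of nonoverlapping stages among all designs with $q^p$ runs and $q^t$ batches per stage.*

EXAMPLE 2. For 243 runs and nine batches per stage, Rao's bound is 30 and Theorem 1 gives 29. Theorem 6(c) shows that the maximum is 28.

5.2. *Stages of different sizes.* Consider a strip-plot layout, in which the units form a rectangle with one unit per cell. The rows and the columns are two nonoverlapping stages, and we ask how many more can be added.

THEOREM 7. *Let $\lambda_1,\lambda_2\ge2$, put $b=(\lambda_1-1)(\lambda_2-1)$, and let $s\ge s_0(b)$. A layout with $\lambda_1s$ rows and $\lambda_2s$ columns admits at most $\lambda_1\lambda_2s-1$ further stages with $s$ batches each, if all stages are to be nonoverlapping. When $\lambda_1$, $\lambda_2$ and $s$ are powers of a prime $q$, a regular design attains this bound.*

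PROOF. With $m'$ further stages,

$$
h=(\lambda_1s-1)(\lambda_2s-1)-m'(s-1)\equiv b\pmod{s-1}.
$$

Theorem 4 gives $h\ge bs$. The bound follows from the identity

$$
(\lambda_1s-1)(\lambda_2s-1)-bs=(\lambda_1\lambda_2s-1)(s-1).
$$

For the construction, we intersect a spread with a subspace, as in Theorem 7 of Ranjan, Bingham and Dean (2009). Write $s=q^t$ and $\lambda_i=q^{r_i}$, and let $F=GF(q^{t+r_1+r_2})$. Choose $GF(q)$-subspaces $X$ and $Y$ of $F$ with dimensions $t+r_1$ and $t+r_2$. Identify the space of linear forms with $X\oplus Y$, and use $X\oplus0$ and $0\oplus Y$ for the rows and the columns. For each nonzero $\alpha\in F$, the subspace

$$
S_\alpha=\{(x,\alpha x):x\in X\cap\alpha^{-1}Y\}
$$

has dimension at least $(t+r_1)+(t+r_2)-(t+r_1+r_2)=t$. These subspaces meet each other, $X\oplus0$ and $0\oplus Y$ only in zero. Choosing a $t$-dimensional subspace of each gives $\lambda_1\lambda_2s-1$ further stages. □

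When $\lambda_1=\lambda_2=\lambda$, the further stages are mutually orthogonal frequency squares of order $\lambda s$ on $s$ symbols. For large $s$, Theorem 7 replaces the bound $(\lambda s-1)^2/(s-1)$ of Hedayat, Raghavarao and Seiden (1975) by $\lambda^2s-1$.

**6. Fractional factorial designs.** The proofs in Section 4 make no reference to the treatments. The bounds therefore hold for every fraction with $n$ runs, including nonregular fractions and those with repeated runs.

The columns of the array can also be read as treatment factors. Theorem 6 then gives the largest number of $s$-level factors in an orthogonal main-effect plan with equally replicated levels. There is a corresponding bound for plans of higher strength.

COROLLARY 2. *Let $\lambda\ge2$, $\tau\ge2$ and $s\ge s_0(\lambda-1)$. An orthogonal array of strength $\tau$ with $\lambda s^\tau$ runs and $s$ levels has at most $\lambda s+\tau-1$ columns.*

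PROOF. Keep only the runs with prescribed symbols in $\tau-2$ chosen columns, and delete those columns. What remains is an array of strength two with $\lambda s^2$ runs, to which (8) applies. □

**7. Concluding remarks.** For a fixed remainder $b$ and large $s$, Theorem 4 shows that the deficiency is at least $b$, about twice the amount given by the Bose–Bush bound. Theorem 6 shows that this is exact in infinite families. In the range of Corollary 1, nothing is gained in the number of stages by leaving the class of regular designs.

Several questions remain open. The doubly exponential threshold arises from the repeated squaring in Step 1 of the proof of Theorem 3. For regular binary designs, Theorem 2 needs only $s\ge2^{b+1}$, and it would be of interest to know whether a singly exponential threshold suffices in general. The exact value of $f(\lambda s^2,s)$ is not determined here when no suitable generalized Hadamard matrix exists. Finally, our results leave open whether a nonregular design can have more stages than every regular design of the same size when $t$ is small.
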